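\documentclass[a4paper]{amsart}
\usepackage{amsmath,amsthm,amssymb,enumerate}
\usepackage[parfill]{parskip}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\begin{document}

\title[Kronecker coefficients via cycles]
{Kronecker coefficients for \\ symmetric inverse semigroups via cycles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Mazorchuk and Srivastava expressed the Kronecker coefficients of the
symmetric inverse semigroup through the Kronecker and
Littlewood--Richardson coefficients of symmetric groups. We give a short
proof of their theorem. It rests on one trace computation and on the
identity $(1+u)(1+v)=1+(u+uv+v)$, applied to each cycle of a partial
bijection.
\end{abstract}

\maketitle

\section{Introduction and description of the results}\label{s1}

The character theory of symmetric groups has two basic families of
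structure constants. The Kronecker coefficients
$\mathbf{g}_{\alpha,\beta}^\lambda$ record how a product of irreducible
characters decomposes, and the Littlewood--Richardson coefficients
$\mathbf{c}_{\alpha,\beta}^\lambda$ do the same for induction from a Young
subgroup, see \cite[Chapter~I]{Mac}.

Allowing bijections to be partially defined enlarges $S_n$ to the
symmetric inverse semigroup $IS_n$, also known as the rook monoid. In
characteristic zero, its simple modules $\mathbf{N}^\lambda$ are indexed
by the partitions of size at most $n$, see \cite{Mu,So}. Mazorchuk and
Srivastava proved in \cite[Theorem~1]{MS} that $\mathbf{N}^\nu$ occurs in
$\mathbf{N}^\lambda\otimes\mathbf{N}^\mu$ with multiplicity
\begin{equation}\label{eq-intro}
\mathbf{k}_{\lambda,\mu}^\nu=
\sum_{\alpha,\beta,\gamma,\delta,\epsilon,\kappa}
\mathbf{c}_{\alpha,\beta}^\lambda
\mathbf{c}_{\gamma,\delta}^\mu
\mathbf{g}_{\beta,\delta}^\epsilon
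\mathbf{c}_{\alpha,\epsilon}^\kappa
\mathbf{c}_{\kappa,\gamma}^\nu.
\end{equation}
Their argument filters a tensor product of cell modules and extracts from
it a bimodule over three symmetric groups. Two bimodule isomorphisms, each
obtained from a stabilizer computation and a dimension count, identify
this bimodule with that of a restriction--induction functor. The functor
is then evaluated on Specht modules.

The proof in this note uses no filtrations or bimodule isomorphisms, and
it never examines the tensor product as a module. Its only computation with
$IS_n$ is the trace of an element on $\mathbf{N}^\lambda$. This shows that
the generating function of the irreducible characters is a product over
cycles, a cycle of length $r$ contributing $1+u_r$, see Lemma~\ref{lem2}.
Multiplying two such products gives
\begin{equation}\label{eq-key}
\sum_{\lambda,\mu}\mathbf{k}_{\lambda,\mu}^\nu\,s_\lambda(u)s_\mu(v)
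=s_\nu(u+uv+v),
\end{equation}
where $s_\lambda$ is the Schur function written in terms of power sums.
Expanding the right hand side yields \eqref{eq-intro}, together with the
vanishing statement of \cite[Theorem~1]{MS}. We assume only elementary
character theory of finite groups and Munn's description of
$IS_n$-modules, which underlies the statement of the theorem.

The ingredients of this proof are known. The trace computation is due to
Munn \cite{Mu}. Lemma~\ref{lem2} is the case $q=1$ of the Frobenius
formula which Dieng, Halverson and Poladian \cite{DHP} derived from a
Schur--Weyl duality, see also \cite{So}. The sum in \eqref{eq-intro}
appears in the work of Ying \cite{Yi} as a structure constant of the
Heisenberg product of Aguiar, Ferrer Santos and Moreira \cite{AFM}.
Pelletier \cite[Subsection~3.1]{Pe} recognized it as a branching
coefficient for general linear groups, and our expansion of
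$s_\nu(u+uv+v)$ is the character version of his calculation. Orellana,
Wilson and Zabrocki \cite[Section~4]{OWZ} identified
$\mathbf{k}_{\lambda,\mu}^\nu$ with the Heisenberg coefficient by
comparing the formulae of \cite{MS} and \cite{Yi}. Their dual basis
description of rook characters, see \cite[Theorem~1.1]{OWZ}, is another
form of Lemma~\ref{lem2}.

In particular, \eqref{eq-key} follows from \eqref{eq-intro} and
\cite{Pe}, and we do not claim it as a new identity. The simplification
consists in proving it first, directly. One could also assemble a proof of
\eqref{eq-intro} from the isomorphisms of species in \cite{AFM} and the
formula in \cite{Yi}. Like \cite{MS}, that route has to identify a sum
over pairs of overlapping subsets with an induced module. No such step
occurs here.

Section~\ref{s2} recalls what we need about symmetric groups. The theorem
is stated and proved in Section~\ref{s3}. That section ends by recovering
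the decomposition of a tensor product of cell modules, the starting point
in \cite{MS}, as a specialization of \eqref{eq-key}. The results of
\cite{MS} on other semigroups and on partition algebras are not
considered.

\section{Preliminaries}\label{s2}

The ground field $\Bbbk$ is algebraically closed and has characteristic
zero. We write $\underline{n}=\{1,\dots,n\}$ for $n\geq 0$, and
$|\lambda|$ for the size of a partition $\lambda$. The empty partition is
allowed, and empty products equal $1$.

\subsection{Symmetric groups}\label{s2.1}

For $\lambda\vdash k$, let $\chi^\lambda$ be the character of the Specht
module $\mathbf{S}^\lambda$ of $S_k$. It depends only on the cycle type,
so it can be evaluated at a permutation of any $k$-element set.

For $\alpha\vdash a$ and $\beta\vdash b$, the number
$\mathbf{c}_{\alpha,\beta}^\lambda$ is the multiplicity of
$\mathbf{S}^\lambda$ in
$\mathrm{Ind}_{S_a\times S_b}^{S_{a+b}}
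(\mathbf{S}^\alpha\otimes_\Bbbk\mathbf{S}^\beta)$.
For $a=b$, the number $\mathbf{g}_{\alpha,\beta}^\lambda$ is its
multiplicity in the $S_a$-module
$\mathbf{S}^\alpha\otimes_\Bbbk\mathbf{S}^\beta$. We put
$\mathbf{c}_{\alpha,\beta}^\lambda=0$ unless $|\lambda|=|\alpha|+|\beta|$,
and $\mathbf{g}_{\alpha,\beta}^\lambda=0$ unless
$|\lambda|=|\alpha|=|\beta|$. In terms of characters, these definitions
read
\begin{align}
\chi^\lambda(\pi\times\rho)
&=\sum_{\alpha\vdash a,\ \beta\vdash b}
\mathbf{c}_{\alpha,\beta}^\lambda\,\chi^\alpha(\pi)\chi^\beta(\rho),
&&\pi\in S_a,\ \rho\in S_b,\label{eq-res}\\
\sum_{X}\chi^\alpha(\pi|_X)\chi^\beta(\pi|_{X^c})
&=\sum_{\lambda\vdash a+b}
\mathbf{c}_{\alpha,\beta}^\lambda\,\chi^\lambda(\pi),
&&\pi\in S_{a+b},\label{eq-ind}\\
\chi^\alpha(\pi)\chi^\beta(\pi)
&=\sum_{\lambda\vdash a}
\mathbf{g}_{\alpha,\beta}^\lambda\,\chi^\lambda(\pi),
&&\pi\in S_a,\ a=b.\label{eq-kron}
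\end{align}
Here \eqref{eq-res} uses Frobenius reciprocity. The left hand side of
\eqref{eq-ind} is the usual formula for an induced character: $X$ runs
over the $a$-element subsets preserved by $\pi$, and $X^c$ is the
complement of $X$.

\subsection{Cycles and Schur functions}\label{s2.2}

Let $u=(u_1,u_2,\dots)$ and $v=(v_1,v_2,\dots)$ be sequences of
independent commuting variables. Sequences are added and multiplied
termwise, and $1$ also denotes $(1,1,\dots)$. For a permutation $\pi$ of a
finite set, put
\begin{equation}\label{eq-p}
p_\pi(u):=\prod_{C\text{ a cycle of }\pi}u_{|C|},
\end{equation}
where fixed points count as cycles. As $\pi\mapsto p_\pi(u)$ is a class
function on $S_k$, there are unique polynomials $s_\lambda(u)$ such that
\begin{equation}\label{eq-frob}
p_\pi(u)=\sum_{\lambda\vdash k}\chi^\lambda(\pi)s_\lambda(u)
\qquad\text{for all }\pi\in S_k.
\end{equation}
Formula~\eqref{eq-p} matches cycle types bijectively with monomials, and
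character tables are invertible. Hence the $s_\lambda(u)$ form a basis of
$\Bbbk[u_1,u_2,\dots]$. They are the Schur functions, with $u_r$ in the
role of the $r$-th power sum.

We need three textbook identities, see \cite[Sections~I.5 and~I.7]{Mac}:
\begin{align}
s_\alpha(u)s_\beta(u)
&=\sum_{\lambda}\mathbf{c}_{\alpha,\beta}^\lambda\,s_\lambda(u),
\label{eq-prod}\\
s_\lambda(u+v)
&=\sum_{\alpha,\beta}\mathbf{c}_{\alpha,\beta}^\lambda\,
s_\alpha(u)s_\beta(v),\label{eq-add}\\
s_\lambda(uv)
&=\sum_{\alpha,\beta}\mathbf{g}_{\alpha,\beta}^\lambda\,
s_\alpha(u)s_\beta(v).\label{eq-mult}
\end{align}
They restate \eqref{eq-res}--\eqref{eq-kron}. Indeed, \eqref{eq-p} gives
\begin{align*}
p_\pi(u)p_\rho(u)&=p_{\pi\times\rho}(u),\\
p_\pi(u+v)&=\sum_{X:\,\pi(X)=X}p_{\pi|_X}(u)\,p_{\pi|_{X^c}}(v),\\
p_\pi(uv)&=p_\pi(u)p_\pi(v).
\end{align*}
Expand every $p$ by \eqref{eq-frob}, and apply \eqref{eq-res},
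\eqref{eq-ind} and \eqref{eq-kron}, respectively, to the right hand sides.
Then \eqref{eq-prod}--\eqref{eq-mult} follow by comparing the coefficients
of $\chi^\alpha(\pi)\chi^\beta(\rho)$ in the first equality and of
$\chi^\lambda(\pi)$ in the other two.

\section{Symmetric inverse semigroups}\label{s3}

\subsection{The semigroup $IS_n$}\label{s3.1}

An element $\sigma$ of $IS_n$ is an injective map from a subset
$\mathrm{dom}(\sigma)\subset\underline{n}$ to $\underline{n}$. Elements
are composed as partial maps. A {\em cycle} of $\sigma$ is a set
$\{i,\sigma(i),\dots,\sigma^{r-1}(i)\}$, where $r\geq 1$ and $\sigma^r(i)$
is defined and equals $i$. Distinct cycles are disjoint, and $\sigma$
restricts to a permutation of a set $X$ exactly when $X$ is a (possibly
empty) union of cycles. We define $p_\sigma(u)$ by \eqref{eq-p}, so points
which lie on no cycle contribute nothing.

\subsection{Cell modules and simple modules}\label{s3.2}

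For $0\leq k\leq n$, let $\mathbf{L}_k$ be the set of injective maps
$f:\underline{k}\to\underline{n}$. The {\em cell module}
$\Bbbk[\mathbf{L}_k]$ has basis $\mathbf{L}_k$. An element
$\sigma\in IS_n$ sends $f$ to $\sigma f$ if
$f(\underline{k})\subset\mathrm{dom}(\sigma)$, and to zero otherwise. This
commutes with the right action of $S_k$ by composition, so we have the
$IS_n$-modules
\begin{displaymath}
\mathbf{N}^\lambda:=\Bbbk[\mathbf{L}_k]\otimes_{\Bbbk[S_k]}
\mathbf{S}^\lambda,\qquad\lambda\vdash k.
\end{displaymath}
By Munn's theorem, $\Bbbk[IS_n]$ is semi-simple and the
$\mathbf{N}^\lambda$ with $|\lambda|\leq n$ form a complete and
irredundant list of its simple modules, see \cite{Mu,So} or
\cite[Chapter~11]{GM}.

Let $\psi^\lambda(\sigma)$ be the trace of $\sigma$ on
$\mathbf{N}^\lambda$. The functions $\psi^\lambda$ are linearly
independent, as one sees by extending them linearly to $\Bbbk[IS_n]$ and
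evaluating at the primitive central idempotents.

\subsection{Kronecker coefficients for $IS_n$}\label{s3.3}

Let $IS_n$ act diagonally on
$\mathbf{N}^\lambda\otimes_\Bbbk\mathbf{N}^\mu$, and write
$\mathbf{k}_{\lambda,\mu}^\nu$ for the multiplicity of $\mathbf{N}^\nu$ in
this module. Taking traces, we have
\begin{equation}\label{eq-k}
\psi^\lambda(\sigma)\psi^\mu(\sigma)=
\sum_{|\nu|\leq n}\mathbf{k}_{\lambda,\mu}^\nu\,\psi^\nu(\sigma)
\qquad\text{for all }\sigma\in IS_n.
\end{equation}
The following statement is \cite[Theorem~1]{MS}.

\begin{theorem}[Mazorchuk--Srivastava]\label{thm1}
Let $\lambda\vdash k$, $\mu\vdash l$ and $\nu\vdash m$, where
$0\leq k,l,m\leq n$. Put $a:=m-l$, $b:=k+l-m$ and $c:=m-k$.
\begin{enumerate}[$($a$)$]
\item\label{thm1.1} The coefficient $\mathbf{k}_{\lambda,\mu}^\nu$
vanishes unless $\max\{k,l\}\leq m\leq k+l$.
\item\label{thm1.2} For $m$ in this range,
\begin{displaymath}
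\mathbf{k}_{\lambda,\mu}^\nu=
\sum_{\alpha\vdash a}\ \sum_{\beta,\delta,\epsilon\vdash b}\
\sum_{\gamma\vdash c}\ \sum_{\kappa\vdash a+b}
\mathbf{c}_{\alpha,\beta}^\lambda
\mathbf{c}_{\gamma,\delta}^\mu
\mathbf{g}_{\beta,\delta}^\epsilon
\mathbf{c}_{\alpha,\epsilon}^\kappa
\mathbf{c}_{\kappa,\gamma}^\nu.
\end{displaymath}
\end{enumerate}
\end{theorem}

\subsection{Characters of simple modules}\label{s3.4}

Passing from $S_n$ to $IS_n$ replaces $u$ by $1+u$ on the left hand side
of \eqref{eq-frob}. This is the formula from \cite{DHP} mentioned in
Section~\ref{s1}, and we prove it directly.

\begin{lemma}\label{lem2}
For every $\sigma\in IS_n$, we have
\begin{displaymath}
p_\sigma(1+u)=\sum_{|\lambda|\leq n}\psi^\lambda(\sigma)s_\lambda(u).
\end{displaymath}
\end{lemma}

\begin{proof}
Let $\lambda\vdash k$. For each $k$-element set $X\subset\underline{n}$,
choose $f_X\in\mathbf{L}_k$ with image $X$. The $f_X$ form a basis of the
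right $\Bbbk[S_k]$-module $\Bbbk[\mathbf{L}_k]$, so
$\mathbf{N}^\lambda=\bigoplus_X f_X\otimes\mathbf{S}^\lambda$.

The element $\sigma$ maps the summand of $X$ to that of $\sigma(X)$ if
$X\subset\mathrm{dom}(\sigma)$, and kills it otherwise. Thus only unions
of cycles of $\sigma$ contribute to the trace. For such an $X$, we have
$\sigma f_X\otimes w=f_X\otimes(f_X^{-1}\sigma f_X)w$ for all
$w\in\mathbf{S}^\lambda$, so the contribution is
$\chi^\lambda(\sigma|_X)$.

Now let $C$ run over the cycles of $\sigma$, and $X$ over all unions of
cycles. By \eqref{eq-frob},
\begin{displaymath}
\sum_{|\lambda|\leq n}\psi^\lambda(\sigma)s_\lambda(u)
=\sum_X\sum_{\lambda\vdash|X|}\chi^\lambda(\sigma|_X)s_\lambda(u)
=\sum_X\prod_{C\subset X}u_{|C|}
=\prod_C(1+u_{|C|}).\qedhere
\end{displaymath}
\end{proof}

\subsection{Proof of Theorem~\ref{thm1}}\label{s3.5}

Multiplying cycle by cycle, we get
\begin{displaymath}
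p_\sigma(1+u)\,p_\sigma(1+v)=p_\sigma\big(1+(u+uv+v)\big).
\end{displaymath}
Lemma~\ref{lem2} is a polynomial identity, so it applies to all three
terms and gives
\begin{displaymath}
\sum_{|\lambda|,|\mu|\leq n}
\psi^\lambda(\sigma)\psi^\mu(\sigma)\,s_\lambda(u)s_\mu(v)
=\sum_{|\nu|\leq n}\psi^\nu(\sigma)\,s_\nu(u+uv+v).
\end{displaymath}
Insert \eqref{eq-k} and compare the coefficients of the linearly
independent functions $\psi^\nu$. The result is \eqref{eq-key}, for
$|\nu|\leq n$ and with the sum taken over $|\lambda|,|\mu|\leq n$.

It remains to expand $s_\nu(u+uv+v)$. Use \eqref{eq-add} twice, then
\eqref{eq-mult}, and then \eqref{eq-prod} twice. With summation over all
partition indices other than $\nu$, this gives
\begin{align*}
s_\nu\big((u+uv)+v\big)
&=\sum\mathbf{c}_{\alpha,\epsilon}^\kappa\mathbf{c}_{\kappa,\gamma}^\nu\,
s_\alpha(u)\,s_\epsilon(uv)\,s_\gamma(v)\\
&=\sum\mathbf{g}_{\beta,\delta}^\epsilon
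\mathbf{c}_{\alpha,\epsilon}^\kappa\mathbf{c}_{\kappa,\gamma}^\nu\,
s_\alpha(u)s_\beta(u)\,s_\gamma(v)s_\delta(v)\\
&=\sum\mathbf{c}_{\alpha,\beta}^\lambda\mathbf{c}_{\gamma,\delta}^\mu
\mathbf{g}_{\beta,\delta}^\epsilon
\mathbf{c}_{\alpha,\epsilon}^\kappa\mathbf{c}_{\kappa,\gamma}^\nu\,
s_\lambda(u)s_\mu(v).
\end{align*}
The products $s_\lambda(u)s_\mu(v)$ are linearly independent, so
comparison with \eqref{eq-key} proves \eqref{eq-intro}.

In a non-zero term of \eqref{eq-intro}, we have
$|\beta|=|\delta|=|\epsilon|$ and
\begin{displaymath}
k=|\alpha|+|\beta|=|\kappa|,\qquad l=|\beta|+|\gamma|,\qquad
m=|\alpha|+|\beta|+|\gamma|.
\end{displaymath}
Hence $(|\alpha|,|\beta|,|\gamma|)=(a,b,c)$. If one of $a,b,c$ is
negative, there is no such term, which proves Claim~\eqref{thm1.1}.
Otherwise \eqref{eq-intro} reduces to the sum in Claim~\eqref{thm1.2}.
\qed

\subsection{Tensor product of cell modules}\label{s3.6}

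The multiplicities found in \cite[Corollary~3]{MS} were not needed above.
They can be read off from \eqref{eq-key}.

\begin{corollary}\label{cor3}
For $0\leq k,l\leq n$, we have
\begin{displaymath}
\Bbbk[\mathbf{L}_k]\otimes_\Bbbk\Bbbk[\mathbf{L}_l]\cong
\bigoplus_{m=\max\{k,l\}}^{\min\{n,k+l\}}
\Bbbk[\mathbf{L}_m]^{\oplus\frac{k!\,l!}{a!\,b!\,c!}},
\end{displaymath}
where $a$, $b$ and $c$ depend on $m$ as in Theorem~\ref{thm1}.
\end{corollary}

\begin{proof}
Put $d_\lambda:=\dim\mathbf{S}^\lambda$. Decomposing the regular
$S_k$-module gives
$\Bbbk[\mathbf{L}_k]\cong
\bigoplus_{\lambda\vdash k}(\mathbf{N}^\lambda)^{\oplus d_\lambda}$.
Set $u_r=v_r=0$ for all $r\geq 2$. Then $\pi\mapsto p_\pi(u)$ is
$u_1^k/k!$ times the regular character of $S_k$, so
$s_\lambda(u)=d_\lambda u_1^k/k!$ for $\lambda\vdash k$.

For $\nu\vdash m\leq n$, the right hand side of \eqref{eq-key} becomes
$d_\nu(u_1+u_1v_1+v_1)^m/m!$. Comparing the coefficients of $u_1^kv_1^l$,
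we obtain
\begin{displaymath}
\sum_{\lambda\vdash k,\ \mu\vdash l}
d_\lambda d_\mu\mathbf{k}_{\lambda,\mu}^\nu
=\frac{k!\,l!}{a!\,b!\,c!}\,d_\nu,
\end{displaymath}
where the right hand side is read as zero if one of $a,b,c$ is negative.
Thus each $\mathbf{N}^\nu$ has the same multiplicity in the two
semi-simple modules in the statement.
\end{proof}

\begin{thebibliography}{OWZ}

\bibitem[AFM]{AFM} M.~Aguiar, W.~Ferrer Santos, W.~Moreira.
The Heisenberg product: from Hopf algebras and species to symmetric
functions. arXiv:1504.06315.

\bibitem[DHP]{DHP} M.~Dieng, T.~Halverson, V.~Poladian.
Character formulas for $q$-rook monoid algebras.
J. Algebraic Combin. {\bf 17} (2003), 99--123.

\bibitem[GM]{GM} O.~Ganyushkin, V.~Mazorchuk.
Classical finite transformation semigroups. An introduction.
Springer, London, 2009.

\bibitem[Mac]{Mac} I.~G.~Macdonald.
Symmetric functions and Hall polynomials. Second edition.
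Oxford University Press, 1995.

\bibitem[MS]{MS} V.~Mazorchuk, S.~Srivastava.
Kronecker coefficients for (dual) symmetric inverse semigroups.
J. Aust. Math. Soc., published online in 2024; arXiv:2310.15537.
Numbering refers to the arXiv version.

\bibitem[Mu]{Mu} W.~D.~Munn.
The characters of the symmetric inverse semigroup.
Proc. Cambridge Philos. Soc. {\bf 53} (1957), 13--18.

\bibitem[OWZ]{OWZ} R.~Orellana, A.~N.~Wilson, M.~Zabrocki.
Rook characters as symmetric functions. arXiv:2609.09042.

\bibitem[Pe]{Pe} M.~Pelletier.
The Heisenberg product seen as a branching problem for connected reductive
groups, stability properties. arXiv:1809.01514.

\bibitem[So]{So} L.~Solomon.
Representations of the rook monoid.
J. Algebra {\bf 256} (2002), 309--342.

\bibitem[Yi]{Yi} L.~Ying.
Stability of the Heisenberg product on symmetric functions.
arXiv:1701.03203.

\end{thebibliography}

\end{document}
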